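\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the existence and nonexistence of envelope solitons over periodic topography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravity wave packets over a slowly varying bottom obey a nonlinear Schr\"odinger (NLS) equation with varying coefficients. Karjanto and Tan (2017) inferred, for one periodic bottom, that a change of sign of the nonlinear coefficient excludes classical solitons. We prove that classical solitons, bright or dark, are excluded by every nonflat periodic bottom. We then consider localized packets that change shape but recur exactly. These do not exist, at any amplitude, if the bottom has a level stretch, however short, on which the equation is not focusing. Consequently they do not exist over a $C^1$-generic bottom that reaches the defocusing range. In the focusing range, by contrast, exact solitons over nonflat bottoms do exist. At all but finitely many focusing depths, every trigonometric polynomial ripple of small height $\varepsilon$ has an analytic correction of order $\varepsilon^2$ over which a soliton travels indefinitely without radiating.
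\end{abstract}

\section{Introduction}
In this article, we ask which periodic bottoms carry an envelope soliton. The model is the spatial NLS equation of Djordjevi\'c and Redekopp~\cite{DR}, with the nonlinear coefficient as corrected in~\cite{Ding}. Asymptotic solitons were obtained in~\cite{BFH,BH}. Karjanto and Tan~\cite{KT} pointed out an inaccuracy in the coefficient used there. For the depth $1+0.6\sin(x/5)$, they found that the equation alternates between focusing and defocusing, and concluded that no classical soliton forms. This leaves open whether a packet can spread over each crest of the bottom and recover over the next trough.

The same equation arises in optics and in condensates. It is integrable only for a special, nonperiodic variation of the coefficients~\cite{Joshi}. For periodic variation, averaging gives approximate solitons~\cite{ZP}, while perturbation theory predicts that they radiate and decay~\cite{MPS,PY}. Such decay was proved in~\cite{CKP} for small solutions trapped by an external potential, under nondegeneracy assumptions. Virial identities exclude recurrent packets when the equation is defocusing throughout~\cite{AC}, but lose their sign when it alternates. In a linear model, exceptional periodic forcings are known to support a localized state~\cite{CCLR}.

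Our main results are a nonexistence theorem for packets of arbitrary size in the alternating case (Theorem~\ref{non} and Corollary~\ref{gen}) and the construction of exact solitons over smooth nonflat periodic bottoms (Theorem~\ref{exist}). We know of no earlier result of either kind for this equation.

\section{On the evolution equation}
Take the gravitational acceleration to be one and fix the frequency $\omega>0$. Let the depth $h(x)>0$ be $C^1$ and $\ell$-periodic. With $\tau=t-\int c_g^{-1}dx$, the envelope $A$ satisfies
\begin{equation}
i\Big(A_x+\frac{c_g'}{2c_g}A\Big)+\alpha A_{\tau\tau}+\beta|A|^2A=0. \label{model}
\end{equation}
Put $K=kh$, $\sigma=\tanh K$, $S=1-\sigma^2$ and $G=\sigma+KS$, where $K\sigma=\omega^2h$. The coefficients of~\cite{DR,Ding,KT} can be written as
\[
c_g=\frac{G}{2\omega},\qquad \alpha=-\frac{(\sigma-KS)^2+4K^2\sigma^2S}{G^3}<0,
\]
\[
\beta=-\frac{\omega^8}{2\sigma^6G}\left[9-10\sigma^2+9\sigma^4-\frac{8\sigma^2(4\sigma^2+2\sigma GS+K\sigma S^2)}{4K\sigma-G^2}\right].
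\]
The substitution $z=\int_0^x|\alpha|\,dx$, $u=\sqrt{c_g}\,\bar A$ turns~\eqref{model} into
\begin{equation}
iu_z+u_{\tau\tau}+2\gamma(z)|u|^2u=0,\qquad \gamma=\Gamma(h):=\frac{\beta}{2\alpha c_g}. \label{nls}
\end{equation}
A depth is focusing if $\Gamma>0$ and defocusing if $\Gamma<0$. The transition occurs at $kh\approx1.363$~\cite{Ben}; the proofs do not use this numerical value.

Since $c_g^2<h$, we have $4K\sigma>G^2$, so $\Gamma$ is real analytic on $(0,\infty)$. Expanding the coefficients gives
\[
\Gamma\sim-\tfrac94\omega^9K^{-9}\quad(K\to0),\qquad
\Gamma=\omega^9\Big(4-\frac{16}{4K-1}\Big)+O(K^2e^{-2K})\quad(K\to\infty).
\]
The second expansion may be differentiated, because $\Gamma$ is rational in $K$ and $e^{-2K}$. Thus $\Gamma<0$ at small depths and $\Gamma'>0$ at large depths. It follows that $\Gamma'$ vanishes at no more than finitely many focusing depths, and that $\gamma$ is constant only if $h$ is constant.

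\section{On classical solitons}
We call a solution of~\eqref{nls} a \emph{classical soliton} if
\[
|u(z,\tau)|^2=a(z)R(\tau-Y(z)),\qquad a>0,
\]
where $R$ is nonconstant and has the same finite limit $R_\infty$ at $\pm\infty$. We assume that $a$, $Y$, $u$ and the $\tau$-derivatives of $u$ are $C^1$, and that $u_\tau$ is bounded for each $z$. Bright solitons have $R_\infty=0$ and dark ones have $R_\infty>0$. An elementary argument shows that the conclusion of~\cite{KT} holds whether or not $\gamma$ changes sign.

\begin{proposition}\label{class}
If a classical soliton exists, the bottom is flat.
\end{proposition}

\begin{proof}
Let $\rho=|u|^2$, $j=2\Im(\bar uu_\tau)$ and $V=j/\rho$. Then $\rho_z+j_\tau=0$ and, where $\rho>0$,
\[
V_z+VV_\tau=2\partial_\tau\big(2\gamma\rho+(\sqrt\rho)_{\tau\tau}/\sqrt\rho\big).
\]
Integrate the first equation over $|\tau-Y|<L$. As $L\to\infty$, the quantity $a'\int_{-L}^LR$ remains bounded, and it tends to zero if $R_\infty=0$. Hence $a'=0$, and we take $a=1$. Now $j=Y'R+f(z)$, where $Y'$ and $f$ are $C^1$ because $R$ is nonconstant. The second equation becomes
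\[
Y''+\frac{f'}{R}-\frac{f^2R'}{R^3}-4\gamma R'=2\big((\sqrt R)''/\sqrt R\big)'.
\]
Subtracting these identities at $z_1$ and $z_2$, for the same argument of $R$, yields
\[
c_1+c_2/R+(c_3/R^3+c_4)R'=0,\qquad c_4=4\gamma(z_2)-4\gamma(z_1).
\]
If $\inf R=0$, then $f\equiv0$, so $c_2=c_3=0$. On a component of $\{R>0\}$ the derivative $R'$ is not constant, so $c_4=0$.

If $\inf R>0$, evaluate the identity at an extremum where $R\ne R_\infty$, and along a sequence tending to infinity on which $R'\to0$. This gives $c_1=c_2=0$, and an interval where $R'\ne0$ gives $c_3=c_4=0$. In both cases $\gamma$ is constant.
\end{proof}

Over a periodic bottom, one must therefore let the shape vary. A \emph{breathing soliton} is a nonzero solution $u\in C(\R;H^1(\R))$ of~\eqref{nls} such that
\begin{equation}
u(z+T,\tau)=e^{i\theta}u(z,\tau-\tau_0),\qquad \sup_{0\le z\le T}|u(z,\tau)|\le C(1+|\tau|)^{-p}, \label{breath}
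\end{equation}
for some $\theta,\tau_0\in\R$, some $p>1$, and some period $T$ of $\gamma$ corresponding to a multiple of $\ell$. By a Galilean transformation, we may and do assume that $\tau_0=0$.

\section{On bottoms without breathing solitons}
\begin{theorem}\label{non}
Let $\gamma$ be bounded, measurable and periodic, and equal to a constant $\gamma_0\le0$ on some open interval. Then~\eqref{nls} has no breathing soliton. In particular, there is none over a periodic bottom with a level stretch at a depth that is not focusing.
\end{theorem}

The equation may be strongly focusing on almost all of the period. The proof has two parts. Recurrence forces the tails of $u$ to be analytic in wide sectors of the complex $\tau$-plane. Dispersion along the level stretch does not allow this at two different positions. The treatment of $\tau$ as an evolution variable is familiar from Klein--Gordon breathers~\cite{Coron,GGSZ}, and the comparison of scattering data at two times is familiar from unique continuation~\cite{Zhang}.

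Write $f^*(\tau)=\overline{f(\bar\tau)}$ and $\vartheta=3\pi/10$. A continuous function on $\R$ has \emph{sectorial tails} if, for some $X>0$ and $p'>1$, it extends holomorphically to neighborhoods of both sectors $|\arg(\pm\tau-X)|\le\vartheta$ and is $O(|\tau|^{-p'})$ in them.

\begin{lemma}\label{tails}
If $u$ is a breathing soliton, then $u(z,\cdot)$ has sectorial tails for almost every $z$.
\end{lemma}

\begin{proof}
Expand $u$ and $N=2\gamma u^2u^*$ in the functions $e^{i\lambda_nz}$, where $\lambda_n=(\theta+2\pi n)/T$. The coefficients satisfy $u_n''-\lambda_nu_n=-N_n$ and vanish at $\pm\infty$. Let $\mathcal K(s)$ and $\mathcal S(s)$ be the Fourier multipliers
\[
\mathcal K_n(s)=\frac{e^{-\sqrt{\lambda_n}\,s}}{2\sqrt{\lambda_n}}\quad(\lambda_n>0),\qquad
\mathcal S_n(s)=\frac{\sin(\sqrt{-\lambda_n}\,s)}{\sqrt{-\lambda_n}}\quad(\lambda_n\le0),
\]
each being zero for the remaining $n$, with $\mathcal S_n(s)=s$ if $\lambda_n=0$. Solving for each $u_n$ gives
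\begin{equation}
u(\tau)=\int_{-\infty}^\tau\mathcal K(\tau-s)N(s)\,ds+\int_0^\infty\big(\mathcal K(s)-\mathcal S(s)\big)N(\tau+s)\,ds. \label{int}
\end{equation}
Both multipliers gain half a derivative in $z$, and $H^{1/2}\subset L^6$ on the circle. Hence, as operators from $L^2(0,T)$ to $L^6(0,T)$,
\[
\|\mathcal K(s)\|\le Ce^{-c\Re s}\quad(\Re s\ge0),\qquad \|\mathcal S(s)\|\le C(1+s)\quad(s\ge0),
\]
for some $c>0$. Also $\|2\gamma u_1u_2u_3\|_{L^2}\le C\prod_j\|u_j\|_{L^6}$.

Let $\Sigma=\{|\arg(\tau-X)|\le\pi/3\}$. Consider continuous maps $\Sigma\to L^6(0,T)$, holomorphic in the interior, with the norm $\sup|\tau|^p\|u(\tau)\|_{L^6}$. Define an operator on this space by the right side of~\eqref{int}. The first integral is taken along $(-\infty,X]$, where the given solution is used, and then along the segment $[X,\tau]$.

On this segment $\Re(\tau-s)\ge|\tau-s|/2$, and on $\Sigma$ we have $\Re\tau\ge|\tau|/2$. Thus the two integrals are $O(|\tau|^{-3p})$ and $O(|\tau|^{2-3p})$. On a ball of radius $B$, the operator is therefore bounded by $C(1+B^3)X^{2-2p}$ and has Lipschitz constant at most $CB^2X^{2-2p}$. The same estimates hold with $[X,\infty)$ in place of $\Sigma$. Choose $B$ larger than the norm of the given solution on $[1,\infty)$, and then choose $X$ large. Both operators are contractions, so the fixed point on $\Sigma$ extends $u$.

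Finally, for $1<p'<p$, Cauchy's formula gives
\[
\tau^{p'}u(z,\tau)=\frac1{2\pi i}\int_{\partial\Sigma}\frac{s^{p'}u(z,s)}{s-\tau}\,ds
\]
in $L^6(0,T)$. For almost every $z$, the integral $\int_{\partial\Sigma}|s|^{p'-1}|u(z,s)|\,|ds|$ is finite and the identity holds at all rational $\tau>X$. By continuity it then holds at all real $\tau>X$. Its right side is holomorphic inside $\Sigma$ and bounded for $|\arg(\tau-X-1)|\le\vartheta$, where $|s-\tau|\ge c|s|$. The left tail is treated by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{non}]
On the interval where $\gamma=\gamma_0$, the equation is integrable. For real $\xi$, let $\psi^\pm$ solve
\begin{equation}
\psi_\tau=\begin{pmatrix}-i\xi&u\\-\gamma_0u^*&i\xi\end{pmatrix}\psi,\qquad
e^{-i\xi\tau}\psi^\pm\to\begin{pmatrix}0\\1\end{pmatrix}\quad(\tau\to\pm\infty), \label{zs}
\end{equation}
and set $b(\xi,z)=\det(\psi^-,\psi^+)$. We use the standard evolution law and trace formula~\cite{FT}:
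\begin{equation}
b(\xi,z_2)=e^{-4i\xi^2(z_2-z_1)}b(\xi,z_1),\qquad
\pi|\gamma_0|\int_\R|u|^2d\tau=\int_\R\log\big(1+|\gamma_0||b|^2\big)d\xi. \label{ist}
\end{equation}
They extend from Schwartz data to our solutions by approximation in $H^1\cap L^2((1+|\tau|)^{2s}d\tau)$, with $s$ slightly above $1/2$. Indeed, the flow is continuous in this space, the space embeds in $L^1$, and the trace formula for the energy controls large $\xi$. When $\gamma_0=0$, simply $b=\int ue^{2i\xi\tau}d\tau$. In either case, $b\equiv0$ implies $u=0$.

By Lemma~\ref{tails}, choose $z_1<z_2$ in the interval at which $u$ has sectorial tails, with a common $X$. At either position, $m=e^{-i\xi\tau}\psi^+$ solves
\[
m_1(\tau)=-\int_\tau^\infty e^{2i\xi(s-\tau)}um_2\,ds,\qquad m_2(\tau)=1+\gamma_0\int_\tau^\infty u^*m_1\,ds.
\]
For $\xi>0$, Cauchy's theorem allows us to rotate the path in each term of the Neumann series for $m(X)$ onto the ray $X+e^{i\vartheta}\R_+$. On this ray $u$ and $u^*$ are integrable, and the exponential has modulus at most one whenever $-\vartheta<\arg\xi<\pi-\vartheta$. So $m(X)$ extends to a bounded holomorphic function of such $\xi$. Similarly, the ray $-X-e^{-i\vartheta}\R_+$ extends $e^{i\xi X}\psi^-(-X)$ boundedly to $\vartheta-\pi<\arg\xi<\vartheta$.

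The transfer matrix of~\eqref{zs} over $[-X,X]$ is entire in $\xi$ and is $O(e^{2X|\xi|})$. Therefore $b(\cdot,z_1)$ and $b(\cdot,z_2)$ are holomorphic and $O(e^{4X|\xi|})$ for $|\arg\xi|<\vartheta$. The evolution law persists in this sector and gives
\[
|b(\xi,z_1)|\le C\exp\big(4X|\xi|-4(z_2-z_1)|\xi|^2\big)\qquad\text{on }\arg\xi=\pi/4.
\]
For large $C'$, the function $e^{-C'\xi}b(\xi,z_1)$ is bounded in $-\vartheta<\arg\xi<\pi/4$, a sector of opening $11\pi/20$. Map this sector onto a half-plane by $w=\xi^{20/11}$. We obtain a bounded holomorphic function $F$ that is $O(\exp(-c|w|^{11/10}))$ on half of the boundary. The boundary integral $\int\log|F|\,(1+|w|^2)^{-1}|dw|$ then equals $-\infty$, which forces $F\equiv0$.

Thus $b(\xi,z_1)=0$ for $\xi>0$. The conjugate rays give the same conclusion for $\xi<0$. Hence $u(z_1,\cdot)=0$, and $u\equiv0$ by conservation of mass.
\end{proof}

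\begin{corollary}\label{gen}
Among positive $\ell$-periodic $C^1$ depths, there is a dense $G_\delta$ set with the following property. For $h$ in this set, no breathing soliton exists at any frequency $\omega$ for which $\Gamma(\min h)\le0$.
\end{corollary}

\begin{proof}
Let $\mathcal E_j$ consist of the depths that have, for some $\omega\in[1/j,j]$ with $\Gamma(\min h)\le0$, a breathing soliton that recurs within $j$ periods and satisfies
\[
\sup_z\|u\|_{H^1}\le j,\qquad |u|\le j(1+|\tau|)^{-1-1/j},\qquad \|u\|_{L^2(\R)}\ge1/j.
\]
It suffices to show that each $\mathcal E_j$ is closed and has empty interior.

Along a convergent sequence in $\mathcal E_j$, we may assume that $\omega$, $T$ and $e^{i\theta}$ converge. Then $\gamma$ converges locally uniformly. The solitons are bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$, so a subsequence converges locally uniformly. The limit solves~\eqref{nls}, recurs, and obeys the three bounds, the last by dominated convergence. Duhamel's formula makes it continuous in $H^1$. So $\mathcal E_j$ is closed.

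Now let $h$ attain its minimum at $x_0$, and let $0\le\chi\le1$ be a smooth cutoff equal to one near zero. In each period, subtract $\chi((x-x_0)/\epsilon)(h(x)-h(x_0))$ from $h$. As $h'(x_0)=0$, the change tends to zero in $C^1$ with $\epsilon$. The new bottom is level near its shallowest point, so it lies outside $\mathcal E_j$ by Theorem~\ref{non}.
\end{proof}

The sign condition in Theorem~\ref{non} cannot be dropped for bounded $\gamma$. The profile $\sech\tau$ is stationary up to phase when $\gamma=1$, and it recurs after a distance $\pi/4$ when $\gamma=4$~\cite{SY}. Joining such intervals gives a breathing soliton. This requires jumps in the depth, for which~\eqref{model} is not valid. We turn next to smooth bottoms.

\section{On bottoms with exact breathing solitons}
\begin{theorem}\label{exist}
Let $h_0$ be a focusing depth with $\Gamma'(h_0)\ne0$, and let $\alpha_0,\beta_0$ be the coefficients there. Let $P(x)$ be a real trigonometric polynomial of period $\ell$ and degree $m\ge1$. Choose $a_0>0$ such that
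\[
\Lambda=\frac{|\beta_0|a_0^2\ell}{4\pi}
\]
exceeds $m$ and is not an integer. For all sufficiently small $\varepsilon$, there is a real analytic $\ell$-periodic depth
\[
h_\varepsilon(x)=h_0+\varepsilon P(x)+O(\varepsilon^2)
\]
over which~\eqref{model} has an exact breathing soliton. It is even and exponentially decaying in $\tau$, recurs up to phase after each period $\ell$, and satisfies, uniformly in $x$ and $\tau$,
\[
|A(x,\tau)|=a_0\sech(q\tau)+O(\varepsilon),\qquad q^2=\frac{\beta_0a_0^2}{2\alpha_0}.
\]
\end{theorem}

Over a flat bottom, the phase of the soliton makes $\Lambda$ turns in the distance $\ell$. Every harmonic $n>\Lambda$ resonates with a linear wave, and the nonlinearity generates these harmonics even though $P$ lacks them. This is the radiation described in~\cite{MPS,PY}. We cancel it by adjusting all the harmonics $n>\Lambda$ of the bottom.

The difficulty is that the $n$th harmonic acts on the radiation through a factor that is exponentially small in $\sqrt n$. As in~\cite{SK,GGSZ}, the smallness comes from the complex poles of the soliton. We work in a domain that touches these poles, so that the radiation to be cancelled carries the same small factor. The poles move with $z$, and we hold them fixed by a strained coordinate in the spirit of~\cite{Light}. The normalized statement is the following.

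\begin{proposition}\label{norm}
Let $0<\Omega<1$, with $1/\Omega$ not an integer, and let $M=\lfloor1/\Omega\rfloor$. For every sufficiently small real $P=\sum_{|n|\le M}P_ne^{in\Omega z}$, there is a real analytic $2\pi/\Omega$-periodic coefficient $\gamma=1+P+O(\|P\|^2)$ for which~\eqref{nls} has a solution $u=e^{iz}(\sech\tau+O(\|P\|))$. Here $e^{-iz}u$ is $2\pi/\Omega$-periodic in $z$ and even in $\tau$, and $u$ and $u_\tau$ decay exponentially.
\end{proposition}

We first set up the spaces. Let $Q=\sech y$, so that $Q''=Q-2Q^3$, and define
\[
D=\{y\in\mathbb C:|\Im y|<\tfrac\pi2+|\Re y|\},\qquad d(y)=\min\{1,|y-\tfrac{i\pi}2|,|y+\tfrac{i\pi}2|\},
\]
\[
\varphi(y)=\tanh\tfrac y2+\tfrac13\tanh^3\tfrac y2.
\]
On $D$ we have $|Q^{(j)}|\le C_jd^{-1-j}e^{-|\Re y|}$. The function $\varphi$ is odd, and it is bounded on $D$ together with its derivatives. Moreover, $\varphi(i\pi/2)=2i/3$ and $\varphi'(\pm i\pi/2)=0$.

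Fix $0<\delta<\sqrt{1-M\Omega}$. For holomorphic functions on $D$, set
\[
\|f\|_j=\sup_Dd^je^{\delta|\Re y|}|f|,\qquad [f]=\|f\|_0+\|f'\|_1+\|f''\|_2.
\]
From now on, a subscript $n$ denotes the coefficient of $e^{in\Omega z}$. Let $\mathcal X$ consist of functions $v=c(z)Q(y)+w(z,y)$ and $\mathcal Y$ of functions $R(z,y)$, all even and holomorphic in $y\in D$. Let $\mathcal Z$ consist of real functions $\eta(z)$. These are real Banach spaces with the norms
\begin{gather*}
\|v\|_{\mathcal X}=\sum_ne^{|n|}\big(|c_n|+[w_n]+|n|\,\|v_n\|_2\big),\\
\|R\|_{\mathcal Y}=\sum_ne^{|n|}\|R_n\|_2,\qquad \|\eta\|_{\mathcal Z}=\sum_ne^{|n|}(1+|n|)|\eta_n|.
\end{gather*}
The splitting of $v$ is unique, since $w$ is bounded and $Q$ is not.

We look for a solution in the form
\[
u=e^{iz}v(z,y),\qquad \tau=y+\eta(z)\varphi(y),\qquad \gamma=|c(z)|^{-2}.
\]
For small $\eta$, the map $y\mapsto\tau$ is an odd diffeomorphism of $\R$. With $J=1+\eta\varphi'$ and $v^*(z,y)=\overline{v(z,\bar y)}$, equation~\eqref{nls} becomes $F(v,\eta)=0$, where
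\[
F=iv_z-v+\frac{v_{yy}}{J^2}-\Big(\frac{\eta\varphi''}{J^3}+\frac{i\eta'\varphi}{J}\Big)v_y+\frac{2v^2v^*}{|c|^2}.
\]
Insert $v=cQ+w$. The term $iv_z$ lies in $\mathcal Y$ by the definition of the norm. The other terms are $O(d^{-2})$, with two exceptions, whose sum is
\[
2c(1-J^{-2})Q^3=2c\eta(1+J)J^{-2}\varphi'Q^3.
\]
This is also $O(d^{-2})$, because $\varphi'Q$ is bounded. The weight $e^{|n|}$ is submultiplicative, and $J^{-1}$ and $|c|^{-2}$ are given by Neumann series. Hence $F$ is a real analytic map from a neighborhood of $(Q,0)$ in $\mathcal X\times\mathcal Z$ to $\mathcal Y$, and $F(Q,0)=0$.

Let $\Pi$ be the projection onto the space $\mathcal P$ of real trigonometric polynomials in $\Omega z$ of degree at most $M$. To handle the phase invariance, we use the usual device of an artificial damping $\kappa$:
\[
\mathcal G(v,\eta,\kappa)=\big(F(v,\eta)+i\kappa v,\ \Pi|c|^{-2}-1,\ \Im c_0\big).
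\]
Using $Q'''-Q'+6Q^2Q'=0$, we find that the derivative of $\mathcal G$ at $(Q,0,0)$ is
\begin{equation}
(v,\eta,\kappa)\mapsto\big(iW_z+W_{yy}-W+4Q^2W+2Q^2W^*+2gQ^3+i\kappa Q,\ \Pi g,\ \Im c_0\big), \label{lin}
\end{equation}
where $W=v-\eta\varphi Q'$ and $g=-c-\bar c$.

\begin{lemma}\label{iso}
The map~\eqref{lin} is an isomorphism from $\mathcal X\times\mathcal Z\times\R$ onto $\mathcal Y\times\mathcal P\times\R$. The preimage of $(0,P,0)$ has $g=P$.
\end{lemma}

The lemma is proved in the Appendix.

\begin{proof}[Proof of Proposition~\ref{norm}]
By Lemma~\ref{iso} and the inverse function theorem, $\mathcal G=(0,P,0)$ has a solution $(Q,0,0)+O(\|P\|)$, and $\gamma=|c|^{-2}=1+P+O(\|P\|^2)$. The weight $e^{|n|}$ makes $\gamma$ analytic. The resulting $u$ has the stated symmetry and decay, and solves~\eqref{nls} with the additional term $i\kappa u$. Its mass is therefore a nonzero multiple of $e^{-2\kappa z}$. The mass is also periodic, so $\kappa=0$.
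\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Put $\gamma_0=\Gamma(h_0)$ and $\Omega=1/\Lambda$, so that $q^2|\alpha_0|\ell=2\pi/\Omega$ and $M\ge m$. Apply Proposition~\ref{norm} to the polynomial
\[
Z\mapsto\varepsilon\,\frac{\Gamma'(h_0)}{\gamma_0}\,P\Big(\frac{Z}{q^2|\alpha_0|}\Big),
\]
and call the result $(\tilde\gamma,\tilde u)$. For every $q_\varepsilon>0$, the pair
\[
\gamma(z)=\gamma_0\tilde\gamma(q_\varepsilon^2z),\qquad u(z,\tau)=\gamma_0^{-1/2}q_\varepsilon\,\tilde u(q_\varepsilon^2z,q_\varepsilon\tau)
\]
satisfies~\eqref{nls}. Define $h=\Gamma^{-1}(\gamma)$, using the analytic local inverse near $h_0$, and $x=\int_0^z|\alpha(h)|^{-1}dz$. The period of $h$ in $x$ is $(q/q_\varepsilon)^2(\ell+O(\varepsilon))$, where the second factor does not depend on $q_\varepsilon$. A choice $q_\varepsilon=q+O(\varepsilon)$ makes the period exactly $\ell$. Then $q_\varepsilon^2z=q^2|\alpha_0|x+O(\varepsilon)$ uniformly, which gives $h=h_0+\varepsilon P(x)+O(\varepsilon^2)$. The formula for $|A|=|u|/\sqrt{c_g}$ follows from $q^2=\gamma_0c_g(h_0)a_0^2$.
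\end{proof}

\section{Conclusion}
No nonflat periodic bottom carries a classical soliton. For breathing solitons, the answer depends on the bottom. A level stretch that is not focusing excludes them at all amplitudes, and so does a generic bottom that reaches the defocusing range. In the focusing range, there are families of analytic bottoms, with arbitrarily many free parameters, over which the radiation vanishes exactly.

For the example of~\cite{KT}, Proposition~\ref{class} excludes classical solitons, and Theorem~\ref{non} excludes breathing solitons after an arbitrarily small leveling of the crests. We have not decided whether the unmodified sinusoid carries a breathing soliton. Breathing dark solitons and the stability of the solitons in Theorem~\ref{exist} are also left open. All results concern the envelope equation~\eqref{model}, not the full water wave equations.

\section*{Appendix}
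Here we prove Lemma~\ref{iso}. Constants may depend on $\Omega$ and $\delta$, but not on $n$. A dot denotes the bilinear product on $\mathbb C^2$, and $\mathbf e=(1,1)$.

\medskip\noindent\emph{Reduction to one harmonic.}
Let $R\in\mathcal Y$ and $P\in\mathcal P$ be given. For $n\ge0$, put
\[
\nu=n\Omega,\qquad \mu=\sqrt{1+\nu},\qquad U=\big(W_n,(W_{-n})^*\big),\qquad f=\big(R_n,(R_{-n})^*\big).
\]
We must solve
\begin{equation}
U''+\begin{pmatrix}4Q^2-1-\nu&2Q^2\\2Q^2&4Q^2-1+\nu\end{pmatrix}U=\tilde f:=f-2g_nQ^3\mathbf e. \label{ode}
\end{equation}
For $n=0$, the term $-i\kappa Q\,(1,-1)$ is added to $\tilde f$. For $n\le M$, we have $g_n=P_n$. For $n>M$, the number $g_n$ is unknown, and we set $P_n=0$.

Let $r=\|f\|_2+|P_n|$. We shall find an even solution of the form
\begin{equation}
U=-\eta_n\varphi Q'\mathbf e+(c^+,c^-)Q+\mathbf w,\qquad c^++c^-=-g_n, \label{split}
\end{equation}
with
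\begin{equation}
\mu^2|\eta_n|+\mu|c^\pm|+[\mathbf w]+\mu^2\|U+\eta_n\varphi Q'\mathbf e\|_2\le Cr. \label{goal}
\end{equation}
We then set $c_n=c^+$, $c_{-n}=\overline{c^-}$ and $\eta_{-n}=\bar\eta_n$. Since $\mu^2$ is comparable to $1+n$, summing~\eqref{goal} with the weights $e^{n}$ gives a preimage of $(R,P)$ with the required bound. Adding a real multiple of $iQ$ to $v$ gives $\Im c_0$ any prescribed value, without changing the other components of~\eqref{lin}.

\medskip\noindent\emph{Homogeneous solutions.}
Let $n\ge1$, $\mu_1=\mu$ and $\mu_2=\sqrt{1-\nu}$. For $n\le M$, we have $\mu_2>\delta$. For $n>M$, we take $\mu_2=i\xi$ with $\xi>0$. Since $1/\Omega$ is not an integer, $|\mu_2|$ is comparable to $\mu$. The homogeneous equation has the known solutions~\cite{Kaup}, easily checked by substitution,
\[
E_1=e^{\mu_1y}\big((\mu_1-\tanh y)^2,\,-Q^2\big),\qquad E_2=e^{\mu_2y}\big(-Q^2,\,(\mu_2-\tanh y)^2\big),
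\]
and $\check E_j(y)=E_j(-y)$. The matrix in~\eqref{ode} is symmetric, so Wronskians are constant. Evaluation at infinity gives $\check E_j\cdot E_j'-\check E_j'\cdot E_j=2\mu_j\nu^2$, and shows that the Wronskians between different indices $j$ vanish. Variation of constants now gives the even holomorphic solution
\begin{equation}
U(y)=-\sum_{j=1}^2\frac1{2\mu_j\nu^2}\left(E_j(y)\int_y^{\infty}\check E_j\cdot\tilde f\,ds+\check E_j(y)\int_{-\infty}^yE_j\cdot\tilde f\,ds\right). \label{voc}
\end{equation}
The paths lie in the simply connected domain $D$ and end along the real axis.

\medskip\noindent\emph{Cancellation of the radiation.}
For $n>M$, we determine $g_n$ by
\begin{equation}
\int_\R E_2\cdot\tilde f\,dy=0. \label{rad}
\end{equation}
Let $I_k=\int_\R Q^ke^{i\xi y}dy$, so that $I_1=\pi\sech(\pi\xi/2)$. Integration by parts gives $I_3=\nu I_1/2$, $I_5=(9+\xi^2)I_3/12$ and $\int_\R Q^3e^{i\xi y}\tanh y\,dy=i\xi I_3/3$. Hence
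\begin{equation}
\int_\R Q^3\,\mathbf e\cdot E_2\,dy=-\frac{\pi\nu^2}{4}\sech\frac{\pi\xi}2\ne0. \label{fermi}
\end{equation}
Move the path of $\int E_2\cdot f$ to $y=i(\pi/2-1/\mu)+s+i|s|$, $s\in\R$. There $d\ge1/(2\mu)$, so $|f|\le Cr\mu^2$ and $|E_2|\le C\mu^2e^{-\pi\xi/2-\xi|s|}$. The integral is thus at most $Cr\mu^3e^{-\pi\xi/2}$ in modulus. The exponential factor cancels against the one in~\eqref{fermi}, and
\begin{equation}
|g_n|\le Cr/\mu. \label{gn}
\end{equation}
This also holds for the finitely many $n\le M$. If $R=0$, then $g_n=0$ for $n>M$, which gives the last assertion of the lemma.

\medskip\noindent\emph{Estimates away from the poles.}
Where $d\ge1/(4\mu)$, the explicit formulas and~\eqref{gn} give
\[
|E_j|+\mu^{-1}|E_j'|\le C\mu^2|e^{\mu_jy}|,\qquad |\tilde f|\le Crd^{-2}e^{-\delta|\Re y|}.
\]
Let $d(y)\ge1/\mu$. By evenness, assume $\Re y\ge0$. We choose the paths in~\eqref{voc} as follows.
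\begin{itemize}
\item If $\mu_j$ is real, the first path is horizontal. The second leaves $y$ to the left with slope $\pm2$, meets the real axis, and follows it to $-\infty$.
\item If $\mu_2=i\xi$, the first path is $y+(1-i)\R_+$. By~\eqref{rad}, the second integral equals $-\int_y^\infty$, which we take along $y+(1+i)\R_+$.
\end{itemize}
These paths stay in $D$, and the factor $e^{-\delta|\Re s|}$ justifies the deformations. The initial direction of each path makes an angle of at least $\arctan2-\pi/4$ with the direction from $y$ to the nearer pole. Thus $d(s)\ge d(y)/4$ on every path. If $l$ denotes arclength from $y$, the exponential in the kernel satisfies
\[
|e^{\pm\mu_j(y-s)}|\,e^{-\delta|\Re s|}\le e^{-\delta\Re y}e^{-\mu l/C}.
\]
The factor $|\mu_j|^{-1}\nu^{-2}$ in~\eqref{voc} is $O(\mu^{-5})$, the two homogeneous solutions contribute $O(\mu^4)$, and the integration contributes $O(\mu^{-1})$. Differentiating~\eqref{voc} once, and using~\eqref{ode} for $U''$, we obtain
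\begin{equation}
\mu^2|U|+\mu|U'|+|U''|\le Crd^{-2}e^{-\delta|\Re y|}\qquad(d\ge1/\mu). \label{outer}
\end{equation}

\medskip\noindent\emph{The mean mode.}
For a vector $U$, write $U_\pm=(U_1\pm U_2)/2$. When $n=0$, the system separates:
\[
U_+''-U_++6Q^2U_+=\tilde f_+,\qquad U_-''-U_-+2Q^2U_-=\tilde f_-.
\]
The homogeneous solutions $(\chi_1,\chi_2)$ are $(Q',\,\cosh y-3Q-3yQ')$ and $(Q,\,\sinh y+yQ)$, with Wronskians $-2$ and $2$. Since $f_-$ is imaginary on $\R$, there is a real $\kappa=O(r)$ with $\int_0^\infty Q\tilde f_-\,dy=0$. Set
\[
U_\pm=\pm\frac12\left(\chi_2(y)\int_y^\infty\chi_1\tilde f_\pm\,ds+\chi_1(y)\int_0^y\chi_2\tilde f_\pm\,ds\right).
\]
Then $U_\pm'(0)=0$, so both functions are even, and $U_\pm^*=\pm U_\pm$. For $d\ge1/4$ and $\Re y\ge-1$, we have $\chi_1,\chi_1'=O(e^{-\Re y})$ and $\chi_2,\chi_2'=O(e^{\Re y})$. The paths used for real $\mu_j$, the second now ending at $0$, again give~\eqref{outer}.

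\medskip\noindent\emph{Estimates near the poles.}
Let $n\ge0$ and $\zeta=y-i\pi/2$, with $|\zeta|\le1/\mu$ and $-5\pi/4<\arg\zeta<\pi/4$. The lower pole is covered by evenness. Up to functions holomorphic on $|\zeta|\le1$,
\begin{equation}
Q\equiv-i\zeta^{-1},\qquad Q^2\equiv-\zeta^{-2},\qquad \varphi Q'\equiv-\tfrac23\zeta^{-2}. \label{poles}
\end{equation}
Put $\rho_1=U_-$ and $\rho_2=U_++g_nQ/2$. Since $Q''-Q+6Q^3=4Q^3$, equation~\eqref{ode} becomes
\[
\rho_1''-\rho_1+2Q^2\rho_1=\tilde f_-+\nu\rho_2-\tfrac12\nu g_nQ,\qquad
\rho_2''-\rho_2+6Q^2\rho_2=f_++\nu\rho_1.
\]
By~\eqref{gn} and~\eqref{poles}, for $j=1,2$,
\[
\zeta^2\rho_j''-j(j+1)\rho_j=k_j,\qquad |k_j|\le Cr+C|\mu\zeta|^2(|\rho_1|+|\rho_2|).
\]
On $|\zeta|=1/\mu$, estimates~\eqref{gn} and~\eqref{outer} give $|\rho_j|+|\zeta\rho_j'|\le Cr$.

Along each radius, use the variable $t=-\log|\mu\zeta|\ge0$. The left sides form a constant coefficient system with the simple exponents $2,1,-2,-3$. The right sides consist of a forcing $O(r)$ and a linear perturbation with coefficients $O(e^{-2t})$. Gronwall's inequality gives $|\rho_j|\le Cre^{2t}$, and hence $|k_j|\le Cr$. Solving the two Euler equations,
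\[
\rho_j=A_j\zeta^{-j}+B_j\zeta^{j+1}-\frac1{2j+1}\left(\zeta^{-j}\int_0^\zeta s^{j-1}k_j\,ds+\zeta^{j+1}\int_\zeta^{-i/\mu}s^{-j-2}k_j\,ds\right).
\]
The first path is radial. The second is radial up to $|s|=1/\mu$ and then circular. The bracket is $O(r)$, and so are its images under $\zeta\partial_\zeta$ and $\zeta^2\partial_\zeta^2$. The data at $\zeta=-i/\mu$ then give $|A_j|\le Cr\mu^{-j}$ and $|B_j|\le Cr\mu^{j+1}$.

Now take
\[
\eta_n=\tfrac32A_2,\qquad c^\pm=-\tfrac12g_n\pm iA_1,
\]
and define $\mathbf w$ by~\eqref{split}. Then $c^++c^-=-g_n$, and the first two bounds in~\eqref{goal} hold. For $d\le1/\mu$, the singular terms cancel by~\eqref{poles}, so
\[
|\mathbf w|+d|\mathbf w'|+d^2|\mathbf w''|\le Cr,\qquad
\mu^2d^2\,|(c^+,c^-)Q+\mathbf w|\le Cr(\mu d+\mu^2d^2)\le Cr.
\]
For $d\ge1/\mu$, the corresponding bounds, with the weight $e^{\delta|\Re y|}$, hold separately for $U$, $\eta_n\varphi Q'$ and $c^\pm Q$, by~\eqref{outer} and the bounds on $\eta_n$ and $c^\pm$. This proves~\eqref{goal}. For $n=0$, the relation $U_2=U_1^*$ and the uniqueness of the splitting~\eqref{split} show that $\eta_0$ is real and $c^-=\overline{c^+}$, as required.

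\medskip\noindent\emph{Injectivity.}
Suppose that~\eqref{lin} vanishes. Then $g_n=0$ for $0\le n\le M$, and each $U$ decays on $\R$ together with $U'$. For $n>M$, pairing~\eqref{ode} with $E_2$ and using~\eqref{fermi} gives $g_n=0$ as well.

For $n\ge1$, each of the four homogeneous solutions is bounded, with its derivative, at one end of $\R$ at least. Its Wronskian with $U$ therefore vanishes, and so $U=0$. For $n=0$, pairing the equation for $U_-$ with $Q$ gives $\kappa=0$. Evenness and decay then show that $W$ is a real multiple of $iQ$.

Since $v=W+\eta\varphi Q'$ is $O(d^{-1})$, we must have $\eta=0$. Finally, $\Im c_0=0$ gives $v=0$. This completes the proof of Lemma~\ref{iso}. \qed

\end{document}
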